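# Diverging susceptibility in weakly noisy stick-slip models with periodic boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spring-block model of Leung, Andersen and Sornette, loaded by stiffening its springs, is studied analytically on a torus of side $L$. We prove that a slight blurring of the slip threshold makes it critical, in the sense of a diverging susceptibility and correlation length. In two dimensions the slip rate, the mean avalanche size and the squared correlation length grow at least as $L^{2/3}$, up to a logarithm, from any weakly perturbed initial state. The blur may vanish as $L$ grows. Any loss of conservation leaves the slip rate and the correlation length bounded.

---

Slowly driven threshold systems, from sandpiles [1] to models of faults [2], often settle without tuning into states with avalanches of all sizes. This self-organized criticality (SOC) has been proved in few cases. One class consists of abelian models with sinks. There every added grain must travel to the boundary, which forces the mean avalanche size to diverge [3], and much more is now known for activated random walk in one dimension [4]. A second class contains non-abelian automata with open boundaries, for which rigorous work has concentrated on the stationary measure [5]. For a third class, models on a torus with no sink, the case for SOC rests on simulations and mean-field theory [6,7]. Periodic boundaries can indeed destroy it, as they do in the usual earthquake automaton [8].

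Leung, Andersen and Sornette (LAS) [6] introduced a model of the third class, driven by an increasing spring constant $K$. Their simulations, for $L\le300$, showed a correlation length growing as $K^{1/3}$ up to a value proportional to $L$, and power-law avalanches. The same drive was later applied to crack patterns [9]. We know of no proof that anything in this model diverges. The transport argument of [3] fails, because forces have both signs and may cancel locally.

In this letter we prove such a divergence when the threshold has a small width $\eta$. Loading amplifies the net force on a large region, and the blocks must slip in response. Their noisy decisions, however, carry little information about that force, so it cannot be cancelled while it is still small. The proof is a change of measure in the spirit of Chayes *et al.* [10], and its exponent $(4-d)/3$ is familiar from the scaling theory of depinning [11]. That stabilizing an unstable mode requires information is an idea from control theory [12]. We do not derive the power-law form of the avalanche distribution, and our steady-state lower bounds need $\eta>0$.

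<u>*Model:*</u> There are $N=L^d$ blocks on a periodic lattice, with $d\le3$ and $L\ge3$. Block $x$ has displacement $u_x\in\mathbb R^d$. The force is $F=-K\mathcal Au$, where

$$(\mathcal Au)^a_x=\kappa u^a_x+\sum_{b=1}^d c_{ab}\,(2u^a_x-u^a_{x+e_b}-u^a_{x-e_b}), \tag{1}$$

with $c_{aa}=1$ and $c_{ab}=s$ for $a\ne b$. Here $0<s\le1$ is the strain and $0\le\kappa\le1$ measures non-conservation. A slip takes one block to its force-free position:

$$u_x\to u_x-\alpha(\mathcal Au)_x,\qquad \alpha=[2+2(d-1)s+\kappa]^{-1}\in[\tfrac17,\tfrac12]. \tag{2}$$

For $d=2$ these are the rules of LAS.

We set the static threshold to one and let a block occasionally yield just below it. When *tested*, block $x$ slips with probability $q(|F_x|)$, where

$$q(F)=\operatorname{sech}^2\frac{1-F}{\eta}\quad(F<1),\qquad q(F)=1\quad(F\ge1). \tag{3}$$

This function obeys

$$q'^2=4\eta^{-2}q^2(1-q). \tag{4}$$

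Step $k=0,1,\dots$ sets $K=K_k=e^{k\epsilon}$ and visits all blocks in a fixed order. Each visited block is tested. Every slip places the $2d$ neighbors in a queue, and the queue is tested to exhaustion before the next visit. The slips issuing from one visit form an avalanche, of size $S$. Each step ends in a stable state, with $|F_x|<1$ for all $x$.

We assume $q(\frac12)\le\epsilon\le\frac1{12}$. This allows $\epsilon=\eta\le\frac1{12}$, and also steps as small as $4e^{-1/\eta}$. Letting $\epsilon=\eta\to0$ restores the sharp threshold and quasistatic drive of LAS.

The initial configuration is $u^*+\xi$, where $u^*$ is arbitrary. The components of $\xi$ are independent, with amplitude $0<\sigma\le1$. They are either centered Gaussian with variance $\sigma^2$, in which case we put $p=d/2$, or uniform on $[-\sigma,\sigma]$ as in [6], in which case $p=d$. Some such disorder is needed: under the sharp rule, a perfect lattice with one displaced block comes to rest after one slip.

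Let $n_k$ be the number of slips per block in step $k$, and let $n(T)=\sum_{k\le m}n_k$, where $T=m\epsilon=\ln K_m$. Brackets denote ensemble averages and $(\cdot,\cdot)$ the scalar product. The long-time slip rate, or susceptibility, is

$$\chi=\liminf_{T\to\infty}\langle n(T)\rangle/T .$$

A step has at most $N$ avalanches, so the long-run mean avalanche size obeys $\langle S\rangle\ge\epsilon\chi$.

With $H=\frac12(u,\mathcal Au)$, we define the correlation length by

$$R^2=(u,\mathcal Au)/(\mathcal Au,\mathcal Au), \tag{5}$$

and $R=0$ if all forces vanish. This is the second-moment length of LAS, computed from the spectrum of the full elastic energy instead of the mean tension. In a stable state $R^2\ge2K^2H/N$.

A slip at force $F_j$ changes the energy by

$$\delta H=-\tfrac{\alpha}{2}|F_j|^2/K^2. \tag{6}$$

Put $w_k=N^{-1}\sum|F_j|^2$, summed over the slips of step $k$. It has finite mean by (6). At most $4Nw_k$ slips have $|F_j|\ge\frac12$. Each test produces a weaker slip with probability at most $\epsilon$, and there are $N(1+2dn_k)$ tests. Apply this count to the first $J$ tests, use $2d\epsilon\le\frac12$, and let $J\to\infty$. We get

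$$\langle n_k\rangle\le8\langle w_k\rangle+2\epsilon. \tag{7}$$

In particular, all avalanches end. Below, $c$, $c_0$ and $C$ are positive absolute constants unless stated otherwise.

<u>*Results:*</u> Our main result says that a quiet evolution is improbable.

**Theorem 1.** *Let $\ell$ be an integer with $3\le\ell\le L$ and $\kappa\le\ell^{-2}$, and put $T_0=\ln(\ell^{2+p}/\sigma)$. For every $u^*$, every $T>T_0$ and $1\le V\le c_0\ell^2$,*

$$\Pr[n(T)\le V]\le C\left[\frac{V^{3/2}}{\eta\,\ell^{2-d/2}\,(T-T_0)}+e^{-(T-T_0)/2}\right]. \tag{8}$$

The proof needs two lemmas. The first holds for any order of slips. It is related to the result of Florescu, Peres and Rácz [13] that transport over a distance $\ell$ costs of order $\ell^{d+2}$ topplings.

**Lemma 1.** *Apply (2) to any configuration $u$, at any finite sequence of sites $x_j$. Let $f=-\mathcal Au$ initially, and let $f_j$ be the value of $-\mathcal Au$ at $x_j$ just before the $j$th slip. Then*

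$$\sum_j|f_j|^2\le4\sum_j|f(x_j)|^2. \tag{9}$$

*Proof.* Let $v$ be the total displacement, to which slip $j$ contributes $\alpha f_j$ at $x_j$. By (6) and $H(v)\ge0$,

$$\frac\alpha2\sum_j|f_j|^2=H(u)-H(u+v)=(f,v)-H(v)\le\alpha\sum_j|f(x_j)|\,|f_j|.$$

The Cauchy–Schwarz inequality gives (9). ∎

A step $k\ge1$ begins with all forces below $e^\epsilon$. Lemma 1 and Cauchy–Schwarz therefore give, for its slips,

$$\sum_j|F_j|\le2e^\epsilon Nn_k\le3Nn_k. \tag{10}$$

We monitor the net force on a box $\Lambda=\{0,\dots,\ell\}^d$, which has $|\Lambda|\le(2\ell)^d$ sites. Define $h_x=e_1\prod_b\sin^2(\pi x_b/\ell)$ in $\Lambda$ and $h_x=0$ outside. Then $g=\mathcal Ah$ is supported in $\Lambda$, and

$$|g_x|\le\Gamma\equiv61\,\ell^{-2},\qquad (h,g)\ge Q\equiv\tfrac14\ell^{d-2}. \tag{11}$$

The first bound holds because the one-dimensional profile has a continuous slope and curvature at most $2\pi^2/\ell^2$. For the second, the bonds along $e_1$ alone contribute $\frac\ell2\sin^2(\pi/\ell)\,(3\ell/8)^{d-1}$.

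Let $X_k=(g,u)=-(h,F)/K_k$ at the end of step $k$. The second lemma says that $X_k$ cannot be kept near zero unless the box slips often.

**Lemma 2.** *Let $n_*\le Q/(2\Gamma^2)$ be a positive integer. Let $G$ be the event that $\Lambda$ has fewer than $n_*$ slips in steps $0,\dots,k$. For every $b>0$,*

$$\Pr\big[G,\ |X_k|<bQ/4\big]\le b\left[\frac{\ell^p}{\sigma}+\frac{4K_k\Gamma\sqrt{n_*}}{\eta}\right]. \tag{12}$$

*Proof.* Let $\omega=(\omega_j)$ record the outcomes of all tests in these steps, with $1$ for a slip and $0$ otherwise. The site and stiffness of each test are fixed by the earlier outcomes. Given $\omega$, the final configuration is thus a linear function $M_\omega u$ of the initial one. Write $P_u(\omega)$ for the probability of the record, and regard $G$ as a set of records. We compare $u$ with $u+bh$ at fixed $\omega$.

Firstly, the perturbation survives. Apply the slips of $\omega\in G$ to $h$, and call the successive forces $f_j$ as in Lemma 1. Then

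$$|(g,M_\omega h-h)|\le\alpha\sum_j|g_{x_j}|\,|f_j|\le2\alpha\sum_j|g_{x_j}|^2\le\Gamma^2n_*\le Q/2 .$$

Hence

$$(g,M_\omega h)\ge Q/2\qquad(\omega\in G). \tag{13}$$

Secondly, the record hardly notices the perturbation. Start from $u+yh$. The force at test $j$ is affine in $y$, with a slope $\varphi_j$ determined by the earlier outcomes. Let $q_j$ be the slip probability at that test, and let a dot denote $\partial_y$.

Each $P_{u+yh}(\omega)$ is Lipschitz in $y$. Apart from countably many $y$, it has derivative $P_{u+yh}(\omega)Z$, where

$$Z=\sum_j\frac{\dot q_j\,(\omega_j-q_j)}{q_j(1-q_j)} .$$

Terms with $q_j=1$ are set to zero, since there $\dot q_j=0$.

Given the earlier outcomes, each term has mean zero. By (4), its variance is at most $4\eta^{-2}q_j|\varphi_j|^2$, which is the conditional mean of $4\eta^{-2}\omega_j|\varphi_j|^2$.

Stop the sum at the $n_*$th slip in $\Lambda$. This does not change it on $G$. For the stopped record, Lemma 1 applied to $h$ gives

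$$\sum_j\omega_j|\varphi_j|^2\le4K_k^2\Gamma^2n_* .$$

The stopped martingale therefore has variance at most $16K_k^2\Gamma^2n_*/\eta^2$. Integrating over $0\le y\le b$, we obtain for every $u$

$$\sum_{\omega\in G}|P_{u+bh}(\omega)-P_u(\omega)|\le4bK_k\Gamma\sqrt{n_*}/\eta. \tag{14}$$

Finally, let $\rho$ be the density of the initial configuration. The integral $\int|\rho(u+bh)-\rho(u)|\,du$ is at most $b\|h\|_2/\sigma$ in the Gaussian case and $b\|h\|_1/\sigma$ in the uniform case. Both are at most $b\ell^p/\sigma$. Together with (14), this shows that for the joint law $\mu(u,\omega)=\rho(u)P_u(\omega)$,

$$I=\sum_{\omega\in G}\int|\mu(u+bh,\omega)-\mu(u,\omega)|\,du$$

is bounded by the right side of (12).

Let $U_0$ be the set of pairs $(u,\omega)$ forming the event in (12), and let $U_r$ be its translate by $rbh$ in $u$. By (13), the sets $U_0,U_1,\dots$ are disjoint, so $\mu(U_r)\to0$. Hence

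$$\mu(U_0)=\sum_{r\ge0}\int_{U_r}[\mu(u,\omega)-\mu(u+bh,\omega)]\le I.\qquad∎$$

*Proof of Theorem 1.* Put $\Delta=(T-T_0)/2$. We may assume $\Delta\ge1$, since otherwise (8) holds with $C\ge e$. Take $c_0\le1$, and consider the steps $k$ with

$$\frac{e^{\Delta}\ell^pV}{\sigma\Delta}\le K_k\le\frac{e^TV}{\Delta\ell^2}. \tag{15}$$

These limits lie in $[1,e^T]$ and have ratio $e^\Delta$. There are therefore at least $\Delta/(2\epsilon)$ such steps.

Suppose that $n(T)\le V$. The final state is stable, so $|X_m|\le\ell^de^{-T}$. Between steps $k$ and $m$, $X$ changes only through slips in $\Lambda$. Thus

$$K_k|X_k|\le\ell^dK_ke^{-T}+\alpha\Gamma\sum_{k<i\le m}e^{-(i-k)\epsilon}\sum_{\substack{j\text{ in step }i\\ x_j\in\Lambda}}|F_j|. \tag{16}$$

Average this over the $N$ translates of the box and over the steps (15). The first term is at most $\ell^{d-2}V/\Delta$. By (10) and $\sum_{r\ge1}e^{-r\epsilon}\le1/\epsilon$, the second averages to at most $3\Gamma|\Lambda|V/\Delta$.

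Choose $\beta=C'V/\Delta$, with $C'$ a large absolute constant. Markov's inequality shows that $K_k|X_k|<\beta Q/4$ for at least three quarters of the pairs (box, step).

Likewise, put $n_*=\lceil4|\Lambda|V\rceil$. At least three quarters of the boxes have fewer than $n_*$ slips. For $c_0$ small, $n_*\le Q/(2\Gamma^2)$.

So whenever $n(T)\le V$, the event of Lemma 2 with $b=\beta/K_k$ occurs for at least half of the pairs. The lemma applies to every translate of the box, and taking expectations gives

$$\Pr[n(T)\le V]\le2\max_k\left[\frac{\beta\ell^p}{\sigma K_k}+\frac{4\beta\Gamma\sqrt{n_*}}{\eta}\right].$$

By (15) the first term is at most $C'e^{-\Delta}$. The second is at most $CV^{3/2}\ell^{d/2-2}/(\eta\Delta)$. This proves (8). ∎

We first apply the theorem to the coarsening regime. Take $d=2$, $\kappa=0$ and Gaussian disorder, and choose $\ell=\min\{L,\lfloor c(\sigma K)^{1/3}\rfloor\}$. With probability at least $\frac12$,

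$$1+n(\ln K)\ge c\,\eta^{2/3}\min\{(\sigma K)^{1/3},L\}^{2/3}. \tag{17}$$

The activity thus grows as a power of $K$, uniformly in the system size. The bound crosses over at $K\sim L^3$, the completion time measured by LAS.

The activity also persists. For large $L$ and $2T_0\le T\le L^2$, Eq. (8) gives $1+n(T)\ge c(\eta LT)^{2/3}$ with probability at least $\frac12$. The mean slip rate is therefore large even at stiffnesses exponential in a power of $L$.

To reach infinite times we renew the disorder occasionally. Let $T$ be the first multiple of $\epsilon$ above $2T_0$, and divide the evolution into periods of $T/\epsilon+1$ steps. At the start of each period, *shake* the array by adding a fresh copy of $\xi/K$ to $u$.

**Corollary.** *Let $\ell$ be as in Theorem 1 and larger than an absolute constant, and suppose $T_0\le\ell$. With these shakes, for every $u^*$,*

$$\chi\ge c\left(\frac{\eta^2\ell^{4-d}}{T_0}\right)^{1/3}-1. \tag{18}$$

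*Proof.* The dynamics depends only on $Ku$. Conditionally on the past, each period is therefore an instance of Theorem 1. Take $V=c(\eta\ell^{2-d/2}T_0)^{2/3}$, which is at most $c_0\ell^2$ for small $c$. If $V<1$, then (18) is trivial. Otherwise (8) shows that each period has more than $V$ slips per block with probability at least $\frac12$. A period lasts at most $3T_0$, so $\chi\ge V/(6T_0)$. ∎

The shakes do not drive the system. Their amplitude enters only through $\ln\sigma$, and even $\sigma=e^{-\sqrt L}$ leaves a power-law divergence in $d=2$.

Next we show that a large slip rate implies long-range correlations, and that it requires conservation.

**Theorem 2.** *Let $\lambda=\kappa$ if $\kappa>0$, and $\lambda=16s/L^2$ if $\kappa=0$. Let $R_k$ be the length (5) after step $k$, and $E_{\rm in}$ the mean initial value of $H/N$. With or without shakes, and also for $\eta=0$,*

$$\langle n(T)\rangle\le C\Big[1+T+E_{\rm in}+\epsilon\sum_{k<m}\langle R_k^2\rangle\Big],\qquad R_k^2\le1/\lambda. \tag{19}$$

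*Proof.* The nonzero eigenvalues of $\mathcal A$ are at least $\lambda$, which gives the second inequality.

Let $E_k=\langle K_k^2H\rangle/N$ after step $k$, so that $E_k\le\frac12\langle R_k^2\rangle$. By (6),

$$E_0=E_{\rm in}-\tfrac\alpha2\langle w_0\rangle,\qquad E_k=e^{2\epsilon}E_{k-1}+\zeta_k-\tfrac\alpha2\langle w_k\rangle .$$

Here $\zeta_k\le d\sigma^2/(2\alpha)$ at a shake, and $\zeta_k=0$ otherwise. There are at most $T$ shakes. Summing over $k$, and using $E_m\ge0$ and $e^{2\epsilon}-1\le3\epsilon$, we find

$$\frac\alpha2\sum_{k\le m}\langle w_k\rangle\le E_{\rm in}+CT+3\epsilon\sum_{k<m}E_k .$$

Equation (7) completes the proof. ∎

Now take $d=2$, $\kappa=0$, fixed $\sigma$ and large $L$, with shakes. Let a bar denote the lower limit of the time average. Equations (18) and (19) give

$$c\,\frac{(\eta L)^{2/3}}{(\ln L)^{1/3}}-1\le\chi\le\frac{CL^2}{s},\qquad \overline{\langle R^2\rangle}\ge c\chi-1,\qquad\langle S\rangle\ge\epsilon\chi. \tag{20}$$

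These bounds hold for every $u^*$, and the lower bounds are independent of the strain. Both $\chi$ and $R$ diverge even if the blur vanishes as $\eta=L^{-1+\delta}$, for any $\delta>0$. With $\epsilon=\eta$, so does $\langle S\rangle$ for $\eta=L^{-2/5+\delta}$.

In particular, the avalanche distribution has no size-independent cutoff. If it has the scaling form $S^{-(B+1)}\mathcal G(S/L^D)$ at fixed $\eta$ and $\epsilon$, with $\mathcal G$ bounded and rapidly decaying, then necessarily $B<1$ and $D(1-B)\ge\frac23$.

For small $\kappa>0$ and $L\ge\kappa^{-1/2}$, choose $\ell=\lfloor\kappa^{-1/2}\rfloor$. In two dimensions,

$$c\,\frac{\eta^{2/3}\kappa^{-1/3}}{|\ln\kappa|^{1/3}}-1\le\chi\le\frac C\kappa,\qquad R\le\kappa^{-1/2}. \tag{21}$$

LAS left open a possible critical interval near $\kappa=0$. As measured by $\chi$ and $R$ there is none, and $\kappa=0$ is a singular point.

Finally, we show that the strictly deterministic model can attain the upper bound on $R$, up to a logarithm. We put the initial disorder in the forces instead of the displacements.

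**Theorem 3.** *Let $d=2$ and $\kappa=0$, and let blocks slip only when $|F_x|\ge1$, in any order. Let the forces at $K=1$ be unit Gaussian white noise with its spatial mean removed. For each $\delta>0$ there is $c=c(\delta,s)>0$ such that, with probability at least $1-\delta$, every stable state reached with $1\le K\le cL/\ln L$ has $R\ge cK$.*

*Proof.* At wave vector $2\pi j/L$, with $|j_1|,|j_2|\le L/2$, the eigenvalues of $\mathcal A$ are at least $16s|j|^2/L^2$. Summing over $j\ne0$, the initial energy obeys $\langle H_0\rangle\le CN\ln L/s$.

Take $h_x=e_1\cos(2\pi x_1/L)$, an eigenvector with eigenvalue $\lambda_1\le4\pi^2/N$. Initially $X=(h,\mathcal Au)$ is Gaussian with variance $N/2$. So with probability at least $1-\delta$ we have both $|X|\ge aL$ and $H_0\le N\ln L/a$, for some $a=a(\delta,s)>0$.

Up to stiffness $K$, every slip has $|f_j|\ge1/K$. By (6), $X$ changes by at most

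$$\lambda_1\alpha\sum_j|f_j|\le\lambda_1K\alpha\sum_j|f_j|^2\le2\lambda_1KH_0\le8\pi^2K\ln L/a .$$

Thus $|X|\ge aL/2$ for $K\le a^2L/(16\pi^2\ln L)$. By Cauchy–Schwarz, $X^2\le2H\,(h,\mathcal Ah)\le4\pi^2H$. Therefore $R^2\ge2K^2H/N\ge a^2K^2/(8\pi^2)$. ∎

For this disorder $R$ grows at least linearly in $K$ and reaches the order $L/\ln L$. The coarsening exponent $\frac13$ thus does not extend to all initial correlations.

<u>*Conclusion:*</u> A multiplicatively loaded spring-block array, with a slightly blurred threshold, has a diverging slip rate, mean avalanche size and correlation length on a torus. The proof uses no sink, abelian property or monotonicity, and it applies in every dimension below four. Its mechanism is a limit on information: with $n$ slips per block, a box of side $\ell$ cannot regulate its mean force more finely than $\eta/\sqrt{n\ell^d}$, and loading amplifies whatever remains.

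Three questions are left open. Our steady-state bound is $R\gtrsim L^{1/3}$ in two dimensions, up to a logarithm, whereas the simulations of LAS indicate $R\propto L$. We have no steady-state lower bound at $\eta=0$. And a diverging mean is weaker than a power-law distribution: Eq. (18) also holds in chains, where LAS report no SOC, so their exponent $B\approx0.15$ remains a numerical result.

---

[1] P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. A **38**, 364 (1988).

[2] Z. Olami, H. J. S. Feder and K. Christensen, Phys. Rev. Lett. **68**, 1244 (1992).

[3] D. Dhar, Phys. Rev. Lett. **64**, 1613 (1990).

[4] C. Hoffman, T. Johnson, M. Junge and J. Meisel, arXiv:2605.00207.

[5] A. Fey, R. Meester, C. Quant and F. Redig, arXiv:math-ph/0701029; A. Fey, H. Liu and R. Meester, arXiv:0809.2913.

[6] K.-t. Leung, J. V. Andersen and D. Sornette, Phys. Rev. Lett. **80**, 1916 (1998); arXiv:cond-mat/9704153.

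[7] A. Fujihara, T. Ohtsuki and T. Nakagawa, arXiv:cond-mat/0506759.

[8] A. A. Middleton and C. Tang, Phys. Rev. Lett. **74**, 742 (1995).

[9] K.-t. Leung and Z. Néda, Phys. Rev. Lett. **85**, 662 (2000); arXiv:cond-mat/0006061.

[10] J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[11] O. Narayan and D. S. Fisher, Phys. Rev. B **48**, 7030 (1993).

[12] G. N. Nair and R. J. Evans, SIAM J. Control Optim. **43**, 413 (2004).

[13] L. Florescu, Y. Peres and M. Z. Rácz, arXiv:1703.09892.
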